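\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\newcommand{\Gr}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\diag}{diag}

\title{A dimension count for torus-invariant subvarieties\\ of the Grassmannian with the class of an orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be the diagonal torus acting on the complex Grassmannian $\Gr(d,n)$. Elizondo, Fink and Garay L\'opez proved that a $T$-invariant subvariety homologous to an orbit closure is an orbit closure. We give a short proof which uses no matroid theory and no Schubert calculus. It consists in computing, in two ways, the dimension of the union of the spaces $L\times L^\perp$ as $L$ runs over the subvariety. It shows more generally that homologous invariant subvarieties have general orbits of the same dimension.
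\end{abstract}

\section{Introduction}
\label{Section_Intro}

This article concerns a question that arises when one computes Euler characteristics of Chow varieties of the Grassmannian $\Gr(d,n)$. By a theorem of Lawson and Yau \cite{LY}, only the cycles fixed by the diagonal torus $T$ contribute to these numbers. One therefore wants to know which $T$-invariant subvarieties represent a given homology class. For the class of an orbit closure, the main theorem of Elizondo, Fink and Garay L\'opez \cite[Theorem 3.9]{EFG} says that all of them are orbit closures.

Their proof, the only one known to us, compares the coefficients of hook shapes in two Schubert expansions. It splits the matroids involved into connected components, determines the pushforward in homology from a product of Grassmannians, and multiplies hooks by the Littlewood--Richardson rule. The essential nonvanishing comes from two further theorems. Speyer \cite[Theorem 5.1]{Speyer} identified the hook coefficient of an $(n-1)$-dimensional orbit closure with the beta invariant of its matroid, and Crapo \cite{Crapo} showed that this invariant is positive for connected matroids on at least two elements.

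Here all of these steps are replaced by one dimension count. The only intersection theory we need is cutting with general hyperplanes.

\subsection{Statement of results}

For an invariant subvariety $Y\subset\Gr(d,n)$, let $r(Y)$ be the largest dimension of a $T$-orbit in $Y$. Theorem~\ref{teo_main} states that $r(Y)$ is determined by the homology class of $Y$. The case $r(Y)=\dim Y$ is the theorem of \cite{EFG}.

The proof uses the variety $W(Y)\subset\PP^{2n-1}$ swept out by the linear spaces $\PP(L\times L^\perp)$ for $L\in Y$. Its dimension depends only on the class of $Y$ (Proposition~\ref{p_class}), and it equals $n-1+r(Y)$ (Proposition~\ref{p_dim}). In Corollary~\ref{cor_hook} we deduce a formula for $r(Y)$ in terms of the Schubert expansion of the class.

Some ingredients have earlier sources. The variety $W(Y)$ is a variant of the correspondence that attaches to $L$ the pairs formed by a line in $L$ and a hyperplane containing $L$. This was used for orbit closures by Speyer \cite{Speyer} and by Fink and Speyer \cite{FS}; see also \cite[Section 6]{BEST} for a version with Chern classes. Reading the dimension of a swept-out variety from a homology class is classical, and is a standard step in work on the rigidity of Schubert classes such as \cite{Coskun,LSY}. What we add is the proof of Proposition~\ref{p_dim}: the quadrics containing $W(Y)$ record the stabilizer of a general point of $Y$, so $W(Y)$ must shrink each time we pass to a smaller orbit.

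\subsection{Organization of the article}

Section~\ref{Section_Preliminaries} fixes notation and proves two standard facts on torus orbits. Section~\ref{Section_Homology} contains the proof of the theorem. Section~\ref{Section_Link}, on which that proof does not depend, relates it to the hook shapes of \cite{EFG}.

\section{Preliminaries}
\label{Section_Preliminaries}

\paragraph{Conventions.} We work over $\CC$. Subvarieties are closed and irreducible, and points are closed points. We write $[Y]$ for the integral homology class of a subvariety $Y$, and on a smooth projective variety we identify homology with cohomology by Poincar\'e duality. A nonzero effective cycle on a projective variety has positive degree, so its class is nonzero. In particular, homologous subvarieties have the same dimension.

Fix $0<d<n$. The points of $\Gr(d,n)$ are the $d$-dimensional linear subspaces $L\subset\CC^n$, and $L^\perp$ is the orthogonal space of $L$ for the bilinear form $\langle v,w\rangle=\sum_i v_iw_i$. We let $\ft$ be the vector space of diagonal $n\times n$ matrices and $T\subset\ft$ the group of invertible ones. ``Invariant'' means $T$-invariant.

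\subsection{Orbits and stabilizers}

For an invariant subvariety $Y\subset\Gr(d,n)$, put
\[
r(Y)=\max_{L\in Y}\dim TL,\qquad
\fs(Y)=\{a\in\ft\::\: aL\subset L\text{ for all }L\in Y\}.
\]
As $Y$ is irreducible, it is an orbit closure if and only if $r(Y)=\dim Y$. The following lemma belongs to the usual dictionary between torus orbits and polytopes \cite{GGMS}.

\begin{lem}\label{lem_orbits}
Let $Y\subset\Gr(d,n)$ be an invariant subvariety.
\begin{enumerate}
\item[(a)] The subspace $\fs(Y)$ has codimension $r(Y)$ in $\ft$.
\item[(b)] If $r(Y)>0$, there is an invariant subvariety $Y'\subset Y$ with $r(Y')=r(Y)-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The torus scales the Pl\"ucker coordinate $x_I$ with weight $e_I=\sum_{i\in I}e_i\in\ZZ^n$. For $L\in\Gr(d,n)$, let $\Delta(L)$ be the convex hull of the $e_I$ with $x_I(L)\ne0$. For $a=\diag(a_1,\ldots,a_n)\in\ft$ we have
\[
aL\subset L\iff \exp(sa)L=L\text{ for all }s\in\CC\iff y\mapsto\textstyle\sum_i a_iy_i\text{ is constant on }\Delta(L).
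\]
These $a$ form the Lie algebra $\fs_L$ of the stabilizer of $L$, whose codimension is thus $\dim TL=\dim\Delta(L)$.

Since $Y$ is irreducible, a general $L\in Y$ has $x_I(L)\neq0$ for every $x_I$ that is not identically zero on $Y$. Then $\Delta(L')\subset\Delta(L)$, and so $\fs_{L'}\supset\fs_L$, for all $L'\in Y$. Hence $\fs(Y)=\fs_L$ and $r(Y)=\dim\Delta(L)$, which gives (a).

For (b), choose $u\in\ZZ^n$ such that the minimum of $\langle u,\cdot\rangle$ on $\Delta(L)$ is attained exactly on a facet $F$. The point $L_0=\lim_{s\to0}\diag(s^{u_1},\ldots,s^{u_n})L$ lies in $Y$. Of the nonzero coordinates $x_I$ of $L$, it retains those with $e_I\in F$. So $\Delta(L_0)=F$, and we take $Y'=\overline{TL_0}$.
\end{proof}

\section{On the homology of invariant subvarieties}
\label{Section_Homology}

\subsection{The variety swept out by $L\times L^\perp$}

\begin{defi}\label{def_W}
For a subvariety $Y\subset\Gr(d,n)$, let
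\[
W(Y)=\bigcup_{L\in Y}\PP(L\times L^\perp)\ \subset\ \PP(\CC^n\times\CC^n)=\PP^{2n-1}.
\]
\end{defi}

Each space in this union is a $\PP^{n-1}$. Our first computation of $\dim W(Y)$ does not involve the torus.

\begin{prop}\label{p_class}
The set $W(Y)$ is a subvariety of $\PP^{2n-1}$, and its dimension depends only on $[Y]$.
\end{prop}

\begin{proof}
Let $P=\{(L,z):z\in\PP(L\times L^\perp)\}$, with projections $\pi:P\to\Gr(d,n)$ and $f:P\to\PP^{2n-1}$. The map $\pi$ is a $\PP^{n-1}$-bundle, so $Z=\pi^{-1}(Y)$ is a subvariety of the smooth projective variety $P$, of class $\pi^*[Y]$. Its image $f(Z)=W(Y)$ is therefore closed and irreducible.

Let $H\in H^2(P,\ZZ)$ be the pullback by $f$ of the hyperplane class. Take $m$ general hyperplanes of $\PP^{2n-1}$, with intersection $\Lambda$, and cut $Z$ successively by their preimages. By generality, no preimage contains a component of the preceding intersection. Thus $H^m\cdot\pi^*[Y]$ is the class of an effective cycle with support $Z\cap f^{-1}(\Lambda)$, and
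\begin{equation}\label{eq_class}
H^m\cdot\pi^*[Y]\ne0\iff W(Y)\cap\Lambda\ne\emptyset\iff m\le\dim W(Y).
\end{equation}
The condition on the left involves only $[Y]$.
\end{proof}

\begin{prop}\label{p_dim}
If $Y\subset\Gr(d,n)$ is an invariant subvariety, then $\dim W(Y)=n-1+r(Y)$.
\end{prop}

\begin{proof}
Write $r=r(Y)$. To $a\in\ft$ attach the quadratic form
\[
q_a(v,w)=\langle av,w\rangle=\sum_i a_iv_iw_i
\]
on $\CC^n\times\CC^n$. It vanishes on $L\times L^\perp$ if and only if $aL\subset(L^\perp)^\perp=L$. Therefore
\begin{equation}\label{eq_key}
\fs(Y)=\{a\in\ft\::\:q_a\text{ vanishes on }W(Y)\}.
\end{equation}

\emph{Upper bound.} By Lemma~\ref{lem_orbits}(a), there are $b_1,\ldots,b_r\in\ft$ which together with $\fs(Y)$ span $\ft$. At a point of $W(Y)$ where $q_{b_1},\ldots,q_{b_r}$ vanish, every $q_a$ vanishes by \eqref{eq_key}; that is, $v_1w_1=\cdots=v_nw_n=0$. These last equations define a finite union of $(n-1)$-planes in $\PP^{2n-1}$. So $r$ hypersurfaces cut the projective variety $W(Y)$ down to dimension at most $n-1$, and $\dim W(Y)\le n-1+r$.

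\emph{Lower bound.} We use induction on $r$. The case $r=0$ holds because $W(Y)$ contains a $\PP^{n-1}$. For $r>0$, take $Y'\subset Y$ as in Lemma~\ref{lem_orbits}(b). Then $\fs(Y')\ne\fs(Y)$ by Lemma~\ref{lem_orbits}(a), so the inclusion $W(Y')\subset W(Y)$ is strict by \eqref{eq_key}. Since $W(Y')$ is closed and $W(Y)$ is irreducible,
\[
\dim W(Y)\ge\dim W(Y')+1\ge n-1+r.\qedhere
\]
\end{proof}

\subsection{Classes of orbit closures}

\begin{teo}\label{teo_main}
If $X,Y\subset\Gr(d,n)$ are invariant subvarieties with $[X]=[Y]$, then $r(X)=r(Y)$. In particular, an invariant subvariety $Y$ whose class is that of an orbit closure $\overline{Tx}$, for any point $x\in\Gr(d,n)$, is an orbit closure.
\end{teo}

\begin{proof}
Proposition~\ref{p_class} gives $\dim W(X)=\dim W(Y)$, so $r(X)=r(Y)$ by Proposition~\ref{p_dim}. If $X=\overline{Tx}$, then $r(Y)=r(X)=\dim X=\dim Y$, so $Y$ has a dense orbit.
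\end{proof}

\begin{obs}
The same proof applies to the Grassmannian of Lagrangian subspaces $K\subset\CC^n\times\CC^n$ for the form $\omega((v,w),(v',w'))=\langle v,w'\rangle-\langle v',w\rangle$. Here $t\in T$ acts by $(v,w)\mapsto(tv,t^{-1}w)$, an element $a\in\ft$ acts by $(v,w)\mapsto(av,-aw)$, and we put $W(Y)=\bigcup_{K\in Y}\PP(K)$. In Lemma~\ref{lem_orbits} one replaces the $e_I$ by the weights of this action on the Pl\"ucker coordinates. Equation \eqref{eq_key} still holds, because $q_a(z+z')-q_a(z)-q_a(z')=\omega(az,z')$ and $K$ is its own $\omega$-orthogonal.
\end{obs}

\section{Link with hook shapes}
\label{Section_Link}

We finish by showing how to read $r(Y)$ from the class of $Y$. For a partition $\lambda$ with $\ell(\lambda)\le d$ parts and largest part $\lambda_1\le n-d$, let $X_\lambda\subset\Gr(d,n)$ be the corresponding Schubert variety of \emph{dimension} $|\lambda|$. We take it with respect to the coordinate flag, so that it is invariant. The class of any subvariety $Y$ has a unique expansion
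\[
[Y]=\sum_{|\lambda|=\dim Y}c_\lambda[X_\lambda],
\]
and the integers $c_\lambda$ are nonnegative by Kleiman's transversality theorem \cite{Kleiman}. A \textbf{hook} is a partition of the form $(k,1,\ldots,1)$.

\begin{cor}\label{cor_hook}
Let $Y\subset\Gr(d,n)$ be an invariant subvariety of positive dimension. Then
\[
r(Y)=\max\{\lambda_1+\ell(\lambda)-1\::\:c_\lambda\neq0\}.
\]
In particular, $Y$ is an orbit closure if and only if $c_\lambda\ne0$ for some hook $\lambda$.
\end{cor}

\begin{proof}
We saw in the proof of Proposition~\ref{p_class} that each class $H^m\cdot\pi^*[X_\lambda]$ is effective. So $H^m\cdot\pi^*[Y]$ is nonzero exactly when $H^m\cdot\pi^*[X_\lambda]$ is nonzero for some $\lambda$ with $c_\lambda\neq0$. By \eqref{eq_class} and Proposition~\ref{p_dim}, $r(Y)$ is the largest of the $r(X_\lambda)$ with $c_\lambda\ne0$.

Reduced echelon form identifies the open cell of $X_\lambda$ with the space of fillings of the diagram of $\lambda$ by complex numbers. The torus acts by scaling the $\ell(\lambda)$ rows and the $\lambda_1$ columns independently. A scaling fixes a filling without zeros if and only if it multiplies all rows by one scalar and all columns by its inverse, as one sees from the first row and the first column. Hence $r(X_\lambda)=\lambda_1+\ell(\lambda)-1$. This number equals $|\lambda|=\dim Y$ precisely when $\lambda$ is a hook.
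\end{proof}

The last assertion of the corollary is the criterion through which the theorem is proved in \cite{EFG}. For an orbit closure of dimension $n-1$ the only available hook is $(n-d,1^{d-1})$, so its coefficient is positive. This is the fact that \cite{EFG} takes from the theorems of Speyer and Crapo. The dimension count recovers it, although it does not give the value of the coefficient.

\end{document}
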